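\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\nH}[1]{|#1|_{\mathcal{H}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof of LWP for the degenerate Zakharov system]{A short proof of local well-posedness for the degenerate Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degenerate Zakharov system models a laser beam travelling through a plasma. We give a short proof of the local well-posedness theorem of Herr, Kato, Kinoshita and Spitz for this system, in their full range of dimensions and regularities. Local smoothing and maximal function estimates are not needed. The argument rests on the local conservation of mass and on one non-endpoint Strichartz estimate, and it also yields unconditional uniqueness.
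\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Langmuir waves in a plasma are commonly modelled by the Zakharov system \cite{Z72}, which couples a Schr\"odinger equation to a wave equation. If the electric field is that of a laser beam, treated in the paraxial approximation, then dispersion acts only across the beam. This leads to the \emph{degenerate Zakharov system}
\begin{equation}\label{eq:dZ}
\begin{split}
i(\partial_t E+\partial_{x_d}E)+\Delta' E&=nE,\\
\partial_t^2 n-\Delta' n&=\Delta'|E|^2,
\end{split}
\end{equation}
see \cite{SS99,CC04}. The amplitude $E$ is complex and the density fluctuation $n$ is real. They depend on $t$ and on $(x,x_d)\in\R^{d-1}\times\R$, and $\Delta'$ is the Laplacian in $x$. We consider the initial condition
\begin{equation}\label{eq:ic}
(E,n,\partial_t n)|_{t=0}=(E_0,n_0,n_1).
\end{equation}

The purpose of this paper is to give a simpler proof of the following theorem of Herr, Kato, Kinoshita and Spitz \cite[Theorem~1.1]{HKKS}.

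\begin{thm}\label{thm:main}
For $d\ge3$, $s>\frac{d-2}{2}$ and $s'>\frac12$, the problem \eqref{eq:dZ}--\eqref{eq:ic} is locally well-posed for data
\[
(E_0,n_0,|\nabla'|^{-1}n_1)\in H^{s,s'}(\R^d)\times H^{s-\frac12,s'}(\R^d)\times H^{s-\frac12,s'}(\R^d).
\]
\end{thm}

Here $|\nabla'|=(-\Delta')^{1/2}$, and $H^{\sigma,s'}(\R^d)$ has the norm $\|\langle\xi\rangle^{\sigma}\langle\xi_d\rangle^{s'}\widehat f(\xi,\xi_d)\|_{L^2(\R^d)}$. The precise statement is Theorem~\ref{thm:lwp}. The solution exists for a time depending only on the norm of the data, depends Lipschitz continuously on the data, and is unique among \emph{all} solutions that are continuous in time with values in the data space. In \cite[Theorem~3.2]{HKKS} the solution is constructed, and shown to be unique, in the intersection of this class with certain auxiliary spaces. We neither use nor reprove bounds in those spaces. By our uniqueness statement, the two solutions are the same.

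\subsection*{Previous results}
Colin and Colin \cite{CC04} asked whether \eqref{eq:dZ} is locally well-posed, and Colin and M\'etivier \cite{CM06} showed that the periodic problem is not. On $\R^3$, well-posedness was proved by Linares, Ponce and Saut \cite{LPS05} with about five derivatives, and by Barros and Linares \cite{BL15} with about two. The preprint \cite{K21} of Kato treats the range $s>\frac{d-1}{2}$, $s'>\frac12$. These three works and \cite{HKKS} all rely on local smoothing and maximal function estimates.

The main difficulty is to gain half a derivative in the product of two Schr\"odinger waves of very different frequencies. For free waves this is Bourgain's bilinear estimate \cite{B98}, but the appendix of \cite{HKKS} shows that Fourier restriction norms alone cannot close the iteration. The proof in \cite{HKKS} uses instead the local smoothing and maximal function estimates of Ionescu and Kenig \cite{IK06,IK07}, with a logarithmic correction for $d=3$. Their inhomogeneous versions require the Christ--Kiselev lemma and a decomposition of the Duhamel integral from \cite[Lemma~7.5]{BIKT11}.

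None of these tools is used below. We measure a frequency localized wave by its Strichartz norm and by the mass which its source term can create. The conservation of mass shows that these quantities control the bilinear $L^2$ norm (Lemma~\ref{lem:bil}). In turn, the bilinear $L^2$ norm controls the mass created by the source $nE$, and by duality also the Strichartz norm (Lemma~\ref{lem:dual}). This closes the estimates, in the same way for all $d\ge3$. The variable $x_d$ is absorbed into the algebra $H^{s'}(\R)$.

The ideas behind this scheme have earlier sources. Proofs of bilinear estimates by interaction functionals are due to Planchon and Vega \cite{PV09}; see also Colliander, Grillakis and Tzirakis \cite{CGT09} and Tao \cite{T10}. The identity in the proof of Lemma~\ref{lem:bil} is an instance of Zhou's div-curl lemma, which is applied to dispersive equations in \cite{TZ24,HTZ25}. The closest of these works is that of Hu, Tu and Zhou \cite{HTZ25} on the non-degenerate Zakharov system. They pair the Schr\"odinger mass with the wave energy, whereas we pair two Schr\"odinger masses. Measuring a source term by its $L^1$ pairing with translates of the solution, and closing bilinear and Strichartz bounds together, follows Ifrim and Tataru \cite{IT23,IT24}. The frequency cases in Section~\ref{sec:nonlinear} are essentially those of \cite{HKKS}, and our Strichartz exponents appear in \cite{K21}. Treating the wave component as a potential in a linear equation is also familiar, see \cite{CHN}. Our contribution is to show that these ideas reduce Theorem~\ref{thm:main} to the short argument below.

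\subsection*{Organisation of the paper}
Section~\ref{sec:pre} contains the notation and the estimates for the linear Schr\"odinger equation. Section~\ref{sec:lwp} states two nonlinear estimates and deduces the theorem from them. They are proved in Section~\ref{sec:nonlinear}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notation}
Fix $d,s,s'$ as in Theorem~\ref{thm:main} and put
\[
m=d-1\ge2,\qquad r=\frac{2m}{m-1},\qquad\text{so that}\qquad s>\frac{m-1}{2},\qquad \frac1m+\frac2r=1 .
\]
Let $r'$ be the conjugate exponent of $r$, and let $I=[0,T]$. Implicit constants depend only on $d,s,s'$, and never on $T$.

Let $\cH=H^{s'}(\R)$, with norm $\nH{\cdot}$ and inner product $(\cdot,\cdot)_{\cH}$, linear in the first slot. Complex conjugation is an isometry of $\cH$, and $\nH{ab}\lesssim\nH{a}\nH{b}$ because $s'>\frac12$. We regard functions of $(x,x_d)$ as $\cH$-valued functions of $x\in\R^m$, and write
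\[
L^p_x=L^p(\R^m;\cH),\qquad H^\sigma=H^\sigma(\R^m;\cH)=H^{\sigma,s'}(\R^d).
\]
Time norms are taken over $I$, and Fourier supports refer to $x$. Plancherel's theorem and Bernstein's inequality hold for $\cH$-valued functions. Summing Bernstein's inequality over dyadic frequencies, and then using H\"older's inequality, we get
\begin{equation}\label{eq:emb}
\|n\|_{L^m_x}\lesssim\|n\|_{H^{s-\frac12}},\qquad \|v\|_{L^r_x}\lesssim\|v\|_{H^s},\qquad
\|nv\|_{L^{r'}_x}\lesssim\|n\|_{L^m_x}\|v\|_{L^r_x}.
\end{equation}

The letters $K,M,N$ denote numbers in $\{1,2,4,\dots\}$. Let $P_{\le N}$ have the symbol $\chi(\xi/N)$, where $\chi$ is smooth, real and radial, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\geq2$. Fix a finite smooth partition of unity on $\mathbb S^{m-1}$ subordinate to caps $\{\omega:\omega\cdot e>\frac12\}$, $|e|=1$, and use it to split each $P_N$, $N\ge2$, into angular pieces. Together with $P_1$ this gives a decomposition $1=\sum_\alpha P_\alpha$ with boundedly many pieces at each dyadic scale $N_\alpha$. The symbol of $P_\alpha$ is real and supported in
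\[
\Omega_\alpha=\{N_\alpha/2\le|\xi|\le2N_\alpha,\ \ \xi\cdot e_\alpha\ge N_\alpha/4\}
\]
for a unit vector $e_\alpha$, or in $\Omega_\alpha=\{|\xi|\le2\}$ if $N_\alpha=1$. The kernels $k_\alpha$ of $P_\alpha$ are uniformly bounded in $L^1(\R^m)$. We write $u_\alpha=P_\alpha u$.

Let $L=i\partial_t+\Delta'$. An \emph{$\alpha$-wave} is a function $u\in W^{1,1}(I;L^2_x)$ with Fourier support in $\Omega_\alpha$. For such $u$ we define
\begin{equation}\label{eq:size}
[u]^2=\|u\|_{L^\infty_tL^2_x}^2+\|u\|_{L^4_tL^r_x}^2+\int_I\int_{\R^m}\nH{Lu}\nH{u}\,dx\,dt .
\end{equation}
This quantity is finite, and invariant under translations and rotations in $x$. We will not need a triangle inequality for it. An $\alpha$-wave belongs to $W^{1,1}(I;H^k)$ for every $k$, so the law of mass conservation
\begin{equation}\label{eq:mass}
\partial_t\nH{u}^2+2\operatorname{div}_x\im(\nabla_x u,u)_{\cH}=2\im(Lu,u)_{\cH}
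\end{equation}
holds with all terms integrable on $I\times\R^m$.

Finally, let $X$ be the set of $u\in C(I;L^2_x)$ such that each $u_\alpha$ is an $\alpha$-wave and
\[
[u]_s^2=\sum_\alpha N_\alpha^{2s}[u_\alpha]^2<\infty .
\]
By almost orthogonality $X\subset C(I;H^s)$. The same argument and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sum}
\|u\|_{L^\infty_tH^s}+\sum_\alpha N_\alpha^{\frac{m-1}{2}}[u_\alpha]\lesssim[u]_s .
\end{equation}

\subsection*{Linear estimates}
The pair $(4,r)$ is Schr\"odinger admissible in $\R^m$. The only dispersive result we quote is the corresponding Strichartz estimate (see e.g.\ \cite{KT98}): if $t_0\in I$, $Lu=h$ and $u(t_0)=\varphi$, then $u\in C(I;L^2_x)$ and
\begin{equation}\label{eq:str}
\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^4_tL^r_x}\lesssim\|\varphi\|_{L^2_x}+\|h\|_{L^{4/3}_tL^{r'}_x}.
\end{equation}
The $\cH$-valued version follows from the scalar one by expanding in an orthonormal basis and using Minkowski's inequality, since $\frac43,r'\le2\le4,r$. In particular,
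\begin{equation}\label{eq:free}
[e^{it\Delta'}\varphi]_s\lesssim\|\varphi\|_{H^s}.
\end{equation}

The first lemma is the key estimate. It requires nothing of $Lu$ and $Lv$ beyond the last term in \eqref{eq:size}.

\begin{lem}\label{lem:bil}
Let $u$ be an $\alpha$-wave and $v$ a $\beta$-wave, with $N=N_\alpha\ge K=N_\beta$. Then
\[
\big\|\nH{u}\nH{v}\big\|_{L^2(I\times\R^m)}\lesssim N^{-\frac12}K^{\frac{m-1}{2}}[u][v].
\]
\end{lem}

\begin{proof}
Bernstein's inequality gives $\|u\|_{L^4_{t,x}}\lesssim N^{\frac{m-2}{4}}\|u\|_{L^4_tL^r_x}$, and likewise for $v$. This settles the case $K>N/16$.

Let $K\le N/16$, and rotate so that $x=(a,y)\in\R\times\R^{m-1}$ with $a=x\cdot e_\alpha$. Define
\[
\rho_u(t,a)=\int\nH{u}^2\,dy,\quad j_u(t,a)=2\im\int(\partial_au,u)_{\cH}\,dy,\quad q_u(t,a)=2\im\int(Lu,u)_{\cH}\,dy,
\]
and similarly for $v$. By \eqref{eq:mass} we have $\partial_t\rho+\partial_aj=q$ for both waves. Hence
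\[
V(t)=\iint_{a>b}\rho_u(t,a)\rho_v(t,b)\,da\,db
\]
is absolutely continuous, with
\[
\frac{dV}{dt}=\int_\R(j_u\rho_v-\rho_uj_v)\,da+\iint_{a>b}\big(q_u(a)\rho_v(b)+\rho_u(a)q_v(b)\big)\,da\,db .
\]
Since $0\le V(t)\le\|u(t)\|_{L^2_x}^2\|v(t)\|_{L^2_x}^2$, integration in time and \eqref{eq:size} yield
\begin{equation}\label{eq:flux}
\int_I\int_\R(j_u\rho_v-\rho_uj_v)\,da\,dt\le2[u]^2[v]^2 .
\end{equation}

To bound the left side from below, fix $t$. Let $u_k(a)$ and $v_l(a)$ be the coefficients of $u(t,a,\cdot)$ and $v(t,a,\cdot)$ in an orthonormal basis of $L^2(\R^{m-1};\cH)$, and set $g_{kl}=u_k\overline{v_l}$. Then
\[
\rho_u\rho_v=\sum_{k,l}|g_{kl}|^2,\qquad j_u\rho_v-\rho_uj_v=2\sum_{k,l}\im\big(\overline{g_{kl}}\,\partial_ag_{kl}\big),
\]
with absolute convergence in $L^1(\R)$. The Fourier support of $u_k$ lies in $[N/4,2N]$ and that of $v_l$ in $[-N/8,N/8]$, so that of $g_{kl}$ lies in $[N/8,\infty)$. By Plancherel's theorem, $\im\int\overline{g_{kl}}\,\partial_ag_{kl}\,da\ge\frac N8\int|g_{kl}|^2\,da$. Thus \eqref{eq:flux} implies
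\[
N\int_I\int_\R\rho_u\rho_v\,da\,dt\le8[u]^2[v]^2 .
\]
Bernstein's inequality in $y$ gives $\nH{v(t,a,y)}^2\lesssim K^{m-1}\rho_v(t,a)$, and the lemma follows.
\end{proof}

The second lemma estimates the Duhamel integral
\[
\cI f(t)=-i\int_0^te^{i(t-\tau)\Delta'}f(\tau)\,d\tau
\]
by testing $f$ against waves.

\begin{lem}\label{lem:dual}
Let $f\in L^1_tL^{r'}_x$ and $A\ge0$. Suppose that
\begin{equation}\label{eq:test}
\int_I\int_{\R^m}\nH{f}\nH{z}\,dx\,dt\le A[z]\qquad\text{for every $\alpha$-wave $z$.}
\end{equation}
Then $u=\cI P_\alpha f$ is an $\alpha$-wave, and $[u]\lesssim A$.
\end{lem}

\begin{proof}
By Bernstein's inequality $Lu=k_\alpha*f\in L^1_tL^2_x$, so $u$ is an $\alpha$-wave. Applying \eqref{eq:test} to the translates of $u$, and using \eqref{eq:mass} with $u(0)=0$, we find
\[
\tfrac12\|u\|_{L^\infty_tL^2_x}^2\le\int_I\int_{\R^m}\nH{Lu}\nH{u}\,dx\,dt\le\|k_\alpha\|_{L^1}A[u].
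\]
Next let $\|h\|_{L^{4/3}_tL^{r'}_x}\le1$, and let $z$ solve $Lz=P_\alpha h$ with $z(T)=0$. Then $z$ is an $\alpha$-wave, and $[z]\lesssim1$ by \eqref{eq:str} and H\"older's inequality. By Fubini's theorem and \eqref{eq:test},
\[
\Big|\int_I\int_{\R^m}(u,h)_{\cH}\,dx\,dt\Big|=\Big|\int_I\int_{\R^m}(f,z)_{\cH}\,dx\,dt\Big|\lesssim A .
\]
Hence $\|u\|_{L^4_tL^r_x}\lesssim A$. Altogether $[u]^2\lesssim A[u]+A^2$, and $[u]$ is finite.
\end{proof}

\section{Local well-posedness of the degenerate Zakharov system}\label{sec:lwp}

We pass to a first order system in the frame moving with the beam. Put
\[
u(t,x,x_d)=E(t,x,x_d+t),\qquad w(t,x,x_d)=\big(n-i|\nabla'|^{-1}\partial_tn\big)(t,x,x_d+t).
\]
Then \eqref{eq:dZ}--\eqref{eq:ic} is equivalent to
\begin{equation}\label{eq:fo}
\begin{split}
Lu&=(\re w)\,u,\\
\partial_tw&=(i|\nabla'|+\partial_{x_d})w+i|\nabla'|(u\overline u),\\
(u,w)|_{t=0}&=(\varphi,\psi)=(E_0,\,n_0-i|\nabla'|^{-1}n_1).
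\end{split}
\end{equation}
Translations in $x_d$ and the operators $W(t)=e^{t(i|\nabla'|+\partial_{x_d})}$ form strongly continuous unitary groups on every $H^\sigma$. In particular, the moving frame affects neither the norms nor continuity in time. If $(u,w)$ is continuous with values in $H^s\times H^{s-\frac12}$, then the two products in \eqref{eq:fo} are continuous with values in $L^{r'}_x$ and $L^1_x$, by \eqref{eq:emb}. We call $(u,w)$ a solution if \eqref{eq:fo} holds in the sense of distributions or, equivalently, in Duhamel form.

We need two nonlinear estimates, whose proof is given in Section~\ref{sec:nonlinear}.

\begin{prop}\label{prop:nl}
Let $u,v\in X$ and $n\in L^2_tH^{s-\frac12}$. Then $\cI(nv)\in X$, and
\begin{align}
[\cI(nv)]_s&\lesssim\|n\|_{L^2_tH^{s-\frac12}}[v]_s,\label{eq:nl1}\\
\|u\overline v\|_{L^2_tH^{s+\frac12}}&\lesssim[u]_s[v]_s.\label{eq:nl2}
\end{align}
\end{prop}

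The following statement implies Theorem~\ref{thm:main}.

\begin{thm}\label{thm:lwp}
Let $d\ge3$, $s>\frac{d-2}{2}$ and $s'>\frac12$. There is $c>0$ with the following property. If $R>0$, $0<T\le cR^{-2}$ and $\|\varphi\|_{H^s},\|\psi\|_{H^{s-\frac12}}\le R$, then \eqref{eq:fo} has a solution
\[
(u,w)\in C\big([-T,T];H^s\times H^{s-\frac12}\big),
\]
and the map $(\varphi,\psi)\mapsto(u,w)$ is Lipschitz continuous on this set of data. On any time interval containing $0$, there is at most one solution which is continuous with values in $H^s\times H^{s-\frac12}$.
\end{thm}

\begin{proof}
The system is invariant under $(u,w)\mapsto(\overline u,\overline w)(-t,x,-x_d)$, so it suffices to work on $I=[0,T]$.

\smallskip
\emph{Step 1: The Schr\"odinger equation with a given potential.}
Let $n\in L^2_tH^{s-\frac12}$ be real-valued. We abbreviate its norm by $\|n\|$ and consider
\begin{equation}\label{eq:pot}
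Lu=nu,\qquad u(0)=\varphi .
\end{equation}

This problem has at most one solution in $C(I;H^s)$. Indeed, the difference $z$ of two solutions satisfies $nz\in L^1_tL^{r'}_x$ by \eqref{eq:emb}, so $P_{\le N}z\in W^{1,1}(I;L^2_x)$ and
\[
\|P_{\le N}z(t)\|_{L^2(\R^d)}^2=2\im\int_0^t\int_{\R^d}nz\,\overline{P_{\le N}^2z}\,dx\,dx_d\,d\tau .
\]
As $N\to\infty$ we have $P_{\le N}^2z\to z$ in $C(I;H^s)\subset C(I;L^r_x)$. Since $\cH\subset L^2(\R)$, the right side tends to $2\im\iint n|z|^2=0$. Thus $z=0$.

For existence we use the Dyson series. Define the multilinear expressions
\[
\Lambda_0(\varphi)=e^{it\Delta'}\varphi,\qquad
\Lambda_k(\varphi;n^1,\dots,n^k)=\cI\big(n^k\Lambda_{k-1}(\varphi;n^1,\dots,n^{k-1})\big).
\]
By \eqref{eq:free} and \eqref{eq:nl1} there is a constant $C_0$ such that
\begin{equation}\label{eq:dyson}
[\Lambda_k(\varphi;n^1,\dots,n^k)]_s\le C_0^{k+1}\|\varphi\|_{H^s}\|n^1\|\cdots\|n^k\|.
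\end{equation}
Let $\|\varphi\|_{H^s}\le R$ and $\|n\|\le\delta=(2C_0)^{-1}$. Then
\[
u=U(\varphi,n)=\sum_{k\ge0}\Lambda_k(\varphi;n,\dots,n)
\]
is a series whose terms have total size $\sum_k[\Lambda_k]_s\lesssim R$. It converges in $C(I;H^s)$ by \eqref{eq:sum}, and it solves \eqref{eq:pot} by \eqref{eq:emb} and \eqref{eq:str}.

Let $\tilde u=U(\tilde\varphi,\tilde n)$, where $\tilde\varphi,\tilde n$ obey the same bounds. Changing one argument of $\Lambda_k$ at a time and using \eqref{eq:dyson}, we write $u-\tilde u$ as a series of elements of $X$ of total size at most
\[
\sum_{k\ge0}C_0^{k+1}\big(\delta^k\|\varphi-\tilde\varphi\|_{H^s}+k\delta^{k-1}R\|n-\tilde n\|\big)\lesssim D,
\qquad D=\|\varphi-\tilde\varphi\|_{H^s}+R\|n-\tilde n\|.
\]
We apply \eqref{eq:sum} and \eqref{eq:nl2} to these series term by term, and obtain
\begin{equation}\label{eq:U}
\|u-\tilde u\|_{L^\infty_tH^s}\lesssim D,\qquad
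\|u\overline u\|_{L^2_tH^{s+\frac12}}\lesssim R^2,\qquad
\|u\overline u-\tilde u\overline{\tilde u}\|_{L^2_tH^{s+\frac12}}\lesssim RD .
\end{equation}

\smallskip
\emph{Step 2: Existence and Lipschitz dependence.}
Let $B$ be the closed ball of radius $2R$ in $C(I;H^{s-\frac12})$, and recall that $T^{1/2}R\le c^{1/2}$. For $w\in B$ we have $\|\re w\|\le2c^{1/2}\le\delta$ if $c$ is small. So we can define
\[
\Phi_{\varphi,\psi}(w)(t)=W(t)\psi+i\int_0^tW(t-\tau)|\nabla'|(u\overline u)(\tau)\,d\tau,\qquad u=U(\varphi,\re w).
\]
The integral is continuous in $H^{s-\frac12}$, with norm at most $T^{1/2}\|u\overline u\|_{L^2_tH^{s+\frac12}}$. Hence \eqref{eq:U} gives, in the norm of $C(I;H^{s-\frac12})$,
\begin{align*}
\|\Phi_{\varphi,\psi}(w)\|_{L^\infty_tH^{s-\frac12}}&\le R+Cc^{1/2}R,\\
\|\Phi_{\varphi,\psi}(w)-\Phi_{\tilde\varphi,\tilde\psi}(\tilde w)\|_{L^\infty_tH^{s-\frac12}}
&\le\|\psi-\tilde\psi\|_{H^{s-\frac12}}+Cc^{1/2}\|\varphi-\tilde\varphi\|_{H^s}\\
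&\qquad+Cc\|w-\tilde w\|_{L^\infty_tH^{s-\frac12}} .
\end{align*}
For small $c$ the map $\Phi_{\varphi,\psi}$ is therefore a contraction of $B$, and its fixed point $w$ is a Lipschitz function of $(\varphi,\psi)$. The pair $(U(\varphi,\re w),w)$ solves \eqref{eq:fo}. Its first component is Lipschitz in the data by \eqref{eq:U}.

\smallskip
\emph{Step 3: Uniqueness.}
Take two solutions in $C([0,T_1];H^s\times H^{s-\frac12})$ with the same data. Let $R$ bound their norms, and put $T=\min(T_1,cR^{-2})$. If $(u,w)$ is either of them, then $w\in B$ on $[0,T]$, and $u=U(\varphi,\re w)$ by the uniqueness in Step~1. So $w$ is the fixed point of $\Phi_{\varphi,\psi}$ in $B$, and the solutions agree on $[0,T]$. Finitely many repetitions with the same $R$ cover $[0,T_1]$.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

\begin{proof}[Proof of Proposition~\ref{prop:nl}]
We begin with \eqref{eq:nl1}. Let $\nu=\|n\|_{L^2_tH^{s-\frac12}}$. Put $n_M=(P_{\le4M}-P_{\le M/8})n$ for $M\ge16$, and $n_M=0$ for $M<16$. Then
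\begin{equation}\label{eq:nM}
\sum_MM^{2s-1}\|n_M\|_{L^2_{t,x}}^2\lesssim\nu^2 .
\end{equation}
Fix $\alpha$ and write $N=N_\alpha$. Suppose that $N_\beta\le N/16$ or $N_\beta\ge16N$, and let $M=\max(N,N_\beta)$. Then $\Omega_\alpha-\Omega_\beta\subset\{M/4\le|\xi|\le4M\}$, and so $P_\alpha(nv_\beta)=P_\alpha(n_Mv_\beta)$. Consequently $P_\alpha(nv)=P_\alpha f$, where
\[
f=\sum_{N_\beta\le N/16}n_Nv_\beta+\sum_{N/16<N_\beta<16N}nv_\beta+\sum_{N_\beta\ge16N}n_{N_\beta}v_\beta .
\]
This series converges in $L^1_tL^{r'}_x$ by \eqref{eq:emb} and \eqref{eq:sum}.

Let $z$ be an $\alpha$-wave. We test the terms of the three sums against $z$, integrating over $I\times\R^m$. For the first sum, Lemma~\ref{lem:bil} gives
\[
\iint\nH{n_Nv_\beta}\nH{z}\lesssim\|n_N\|_{L^2_{t,x}}N^{-\frac12}N_\beta^{\frac{m-1}{2}}[v_\beta][z].
\]
For the second, H\"older's inequality and \eqref{eq:emb} give
\[
\iint\nH{nv_\beta}\nH{z}\lesssim\|n\|_{L^2_tL^m_x}\|v_\beta\|_{L^4_tL^r_x}\|z\|_{L^4_tL^r_x}\lesssim\nu[v_\beta][z].
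\]
For the third, Lemma~\ref{lem:bil}, \eqref{eq:nM} and $N^{\frac{m-1}{2}}\le N_\beta^s$ give
\[
\iint\nH{n_{N_\beta}v_\beta}\nH{z}\lesssim\|n_{N_\beta}\|_{L^2_{t,x}}N_\beta^{-\frac12}N^{\frac{m-1}{2}}[v_\beta][z]\lesssim\nu[v_\beta][z].
\]
We sum over $\beta$, using \eqref{eq:sum} for the first sum, and apply Lemma~\ref{lem:dual}. It shows that $P_\alpha\cI(nv)$ is an $\alpha$-wave with
\[
N^s[P_\alpha\cI(nv)]\lesssim N^{s-\frac12}\|n_N\|_{L^2_{t,x}}[v]_s+\nu\sum_{N_\beta>N/16}\Big(\frac{N}{N_\beta}\Big)^sN_\beta^s[v_\beta].
\]
Now take the $\ell^2$ norm in $\alpha$. The first term is $\lesssim\nu[v]_s$ by \eqref{eq:nM}, and so is the second by Young's inequality for sequences. This proves \eqref{eq:nl1}.

We turn to \eqref{eq:nl2}. The series $u\overline v=\sum_{\alpha,\beta}u_\alpha\overline{v_\beta}$ converges absolutely in $L^\infty_tL^1_x$. We estimate the part with $N_\beta\le N_\alpha$; the other part is handled by exchanging the roles of $u$ and $v$. It equals $\sum_Ng_N$, where
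\[
g_N=\sum_{N_\alpha=N}\ \sum_{N_\beta\le N}u_\alpha\overline{v_\beta}
\]
has Fourier support in $\{|\xi|\le4N\}$. By Lemma~\ref{lem:bil} and \eqref{eq:sum},
\[
\gamma_N:=N^{s+\frac12}\|g_N\|_{L^2_{t,x}}\lesssim[v]_s\sum_{N_\alpha=N}N^s[u_\alpha],
\]
so that $\|\gamma\|_{\ell^2}\lesssim[u]_s[v]_s$. Moreover,
\[
M^{s+\frac12}\Big\|P_M\sum_Ng_N\Big\|_{L^2_{t,x}}\lesssim\sum_{N\ge M/8}\Big(\frac MN\Big)^{s+\frac12}\gamma_N .
\]
Taking the $\ell^2$ norm in $M$ and using Young's inequality once more, we obtain \eqref{eq:nl2}.
\end{proof}

\end{document}
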